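\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\av}[1]{\langle #1\rangle}

\title[The spectral gap of polygons]{Isoperimetric inequalities for the spectral gap of polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Siudeja proved that the equilateral triangle has the largest Dirichlet spectral gap among triangles of given inradius, and conjectured the same for the regular $n$-gon among $n$-gons. We prove this conjecture for quadrilaterals and for every $n\geq12$. The polygons need not be convex, and the regular polygon is the only maximizer.
\end{abstract}

\maketitle

\section{Introduction}
This paper establishes a sharp upper bound for the spectral gap of a polygon. We write $\lambda_1<\lambda_2\leq\dots$ for the Dirichlet eigenvalues of a planar domain, $A$ for its area and $R$ for its inradius. The symbol $P(n)$ stands for a simple polygon with at most $n$ sides, and $R(n)$ for a regular $n$-gon. The first positive zero of the Bessel function $J_\nu$ is $j_\nu$.

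For general domains, Ashbaugh and Benguria \cite{AB} proved the Payne--P\'olya--Weinberger inequality
\begin{gather}\label{AB}
\lambda_2/\lambda_1\leq j_1^2/j_0^2 .
\end{gather}
It implies that the disk maximizes $(\lambda_2-\lambda_1)R^2$. Siudeja \cite[Theorem 1.1]{S} showed that the equilateral triangle maximizes $(\lambda_2-\lambda_1)R^2$ among all triangles, and $\lambda_2/\lambda_1$ among acute ones. He then proposed four inequalities for polygons, the first of which goes back to P\'olya and Szeg\H{o}:
\begin{gather}
\lambda_1A|_{P(n)}\geq\lambda_1A|_{R(n)},\label{FK}\\
\lambda_1R^2|_{P(n)}\leq\lambda_1R^2|_{R(n)},\label{Sol}\\
(\lambda_2-\lambda_1)R^2|_{P(n)}\leq(\lambda_2-\lambda_1)R^2|_{R(n)},\label{gap}\\
(\lambda_2/\lambda_1)|_{P(n)}\leq(\lambda_2/\lambda_1)|_{R(n)}.\label{ratio}
\end{gather}

The two statements about $\lambda_1$ are now known. Inequality \eqref{FK} is classical for $n=3,4$ \cite{PS}. It was proved for every $n$ in recent preprints of Wang \cite{W} and Li \cite{L}, after Cheng, Gui, Hu and Li \cite{CGHL} had treated convex polygons with many sides. Inequality \eqref{Sol} is due to Solynin \cite{So,SZ}.

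Less is known about $\lambda_2$. Arbon, Mannan, Psenka and Ragavan \cite{AMPR} proved \eqref{ratio} for all triangles, and Arbon \cite{Ar} showed that the square is a strict local maximizer of $\lambda_2/\lambda_1$ among quadrilaterals. To our knowledge, neither \eqref{gap} nor \eqref{ratio} has been proved for any $n\geq4$. Our result is the following.

\begin{theorem}\label{main}
Let $n=4$ or $n\geq12$. Every simple polygon with at most $n$ sides satisfies
\[
(\lambda_2-\lambda_1)R^2|_{P(n)}\leq(\lambda_2-\lambda_1)R^2|_{R(n)},
\]
with equality only for the regular $n$-gon. In particular, $(\lambda_2-\lambda_1)R^2\leq3\pi^2/4$ for all quadrilaterals.
\end{theorem}

Adding \eqref{Sol} gives a sharp bound for the second eigenvalue itself.

\begin{corollary}
If $n=4$ or $n\geq12$, then $\lambda_2R^2|_{P(n)}\leq\lambda_2R^2|_{R(n)}$.
\end{corollary}

We do not settle \eqref{gap} for $5\leq n\leq11$, where our constants are too weak, and we do not prove \eqref{ratio}. The proof uses \eqref{AB}, and \eqref{FK} for convex polygons. Hence the case $n\geq12$ relies on \cite{W} or \cite{L}, while the case $n=4$ does not. The numerical work consists of evaluating explicit constants and tabulated Bessel values.

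As in \cite{S}, we bound $\lambda_2$ from above with transplanted eigenfunctions and $\lambda_1$ from below with an isoperimetric inequality. The new difficulty is that the bound must be exact for a regular polygon whose eigenfunctions are unknown. We cut the polygon into kites and transplant the unknown eigenfunction to each kite. A positivity property of its Fourier coefficients gives most of the uncomputable terms a favorable sign (Lemma \ref{key}).

Several ingredients have precedents. Passing to a circumscribed polygon and cutting along radii comes from the dissymmetrization arguments of \cite{So,SZ}, and conformal transplantation from \cite{PS}. Sector maps with a real opening are used in \cite{W,L}. Li \cite{L} also replaces Fourier coefficients by their moduli, and proves estimates for $\lambda_1$ parallel to our Lemma \ref{regular}. Luo and Xie \cite{LX} use a sectorwise comparison with cancelling linear terms for the Neumann problem.

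Section 2 compares the theorem with the known bounds. Section 3 describes the transplantation techniques. Sections 4 and 5 contain the proofs for $n=4$ and $n\geq12$.

\section{Comparison with known bounds}
Put $\varrho=j_0^2/j_1^2=0.393897\ldots$ Together, \eqref{AB} and \eqref{Sol} give
\[
(\lambda_2-\lambda_1)R^2|_{P(n)}\leq(\varrho^{-1}-1)\,\lambda_1R^2|_{R(n)}.
\]
This bound is never attained, but it is close. For $n=4$ it equals $7.593\ldots$, against the sharp value $7.402\ldots$ For $n\geq12$ it is off by a factor of at most $1+70n^{-5}$, by Lemma \ref{regular}. We use this closeness to confine a possible counterexample to an explicit neighborhood of the regular polygon.

Let $\lambda_k^*$ and $A^*$ refer to the regular $n$-gon of inradius $1$. For the rest of the paper, $P$ is a simple polygon with at most $n$ sides that contains the open unit disk centered at $0$ and satisfies
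\[
\lambda_2(P)-\lambda_1(P)\geq\lambda_2^*-\lambda_1^* .
\]
We must show that $P$ is a regular $n$-gon. By \eqref{AB},
\begin{gather}\label{low1}
\lambda_1(P)\geq\frac{\varrho}{1-\varrho}(\lambda_2^*-\lambda_1^*),\qquad
\lambda_2(P)\geq\frac{\lambda_2^*-\lambda_1^*}{1-\varrho},
\end{gather}
and by \eqref{FK},
\begin{gather}\label{low2}
\lambda_2(P)\geq\lambda_2^*-\lambda_1^*\bigl(1-A^*/A(P)\bigr).
\end{gather}
These lower bounds pass to every subdomain of $P$.

\section{Transplantation techniques}
\subsection{Circumscribed polygons and kites}
\begin{lemma}\label{contain}
$P$ contains a convex $n$-gon $P_0$ circumscribed about the unit circle. If $P$ is a convex $n$-gon, $P_0$ can be taken with the same outer normals. Otherwise $P_0$ can be taken with one exterior angle arbitrarily small.
\end{lemma}
\begin{proof}
For a convex $n$-gon, move the sides inward. In general, call a side \emph{facing} if $0$ lies strictly on the inner side of its line. Cover each facing side by a closed half-plane that misses the open disk and is bounded by a tangent line. A ray from $0$ that avoids the vertices first leaves $P$ through a facing side. So the complement of these half-planes lies in $P$.

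Suppose that both sides at a reflex vertex are facing. Any segment from $0$ to the triangle they span meets one of them. Hence this triangle misses the disk, and one half-plane covers both sides. Thus at most $n-1$ half-planes are needed unless $P$ is a convex $n$-gon. We add the missing tangent lines close to an existing one.
\end{proof}

The radii to the points of tangency, called \emph{legs}, cut $P_0$ into kites $K_1,\dots,K_n$. Let $2\alpha_j=2\pi a_j$ be the angle of $K_j$ at $0$, which equals the exterior angle at the corresponding vertex. Let $e_j=e^{i\theta_j}$ be the direction of the axis of $K_j$. Then $\sum a_j=1$, and $K_j$ has area $t_j=\tan\alpha_j$. By convexity of the tangent, $A(P_0)\geq A^*$. On each half of a kite we use Cartesian coordinates with $x$ along the leg, so that $0<x<1$ and $0<y<t_jx$.

\subsection{A test for the second eigenvalue}
For a given $\Lambda$ put
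\[
Q(f,g)=\int(\nabla f\cdot\nabla\bar g-\Lambda f\bar g),\qquad Q(f)=Q(f,f).
\]

\begin{lemma}\label{test}
Let $U,v\in H_0^1(\Omega)$, with $U$ complex, $v$ real and $Q(v)<0$. If $\lambda_2(\Omega)\geq\Lambda$, then
$-Q(U)\leq|Q(U,v)|^2/|Q(v)|$.
\end{lemma}
\begin{proof}
Otherwise the inequality fails for $u=\operatorname{Re}U$ or $u=\operatorname{Im}U$. Then $Q(u+cv)\leq Q(u)+Q(u,v)^2/|Q(v)|<0$ for all real $c$. So $Q$ is negative definite on a two-dimensional space, and $\lambda_2<\Lambda$.
\end{proof}

Call a pair $(U,v)$ on $P_0$ \emph{symmetric} if reflection of each $K_j$ in its axis preserves $v$ and conjugates $U/e_j$. The contribution of $K_j$ to $Q(U,v)$ then has the form $2\sin\alpha_j\,\psi_je_j$ with $\psi_j$ real. Hence $Q(U,v)=\int_0^{2\pi}\psi(\theta)e^{i\theta}d\theta$, where $\psi=\psi_j$ for $|\theta-\theta_j|<\alpha_j$. By Bessel's inequality, for every real $\psi_*$,
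\begin{gather}\label{bessel}
|Q(U,v)|^2\leq2\pi\sum\alpha_j(\psi_j-\psi_*)^2 .
\end{gather}

\subsection{Moving the sides}\label{moving}
Let $P_1$ be obtained from $P_0$ by moving the sides outward. If the two sides belonging to $K_j$ move to distances $h,h'\geq1$ from $0$, put
\[
\delta_j=h+h'-2,\qquad \kappa_j=\frac{\delta_j}{2\sin^2\alpha_j},\qquad
\sigma=h+\frac{h'-h}{2\sin^2\alpha_j},
\]
and define $\sigma'$ by exchanging $h$ and $h'$. Each side belongs to two kites, so
\begin{gather}\label{half}
\delta_j\leq\tfrac12\textstyle\sum_i\delta_i .
\end{gather}

\begin{lemma}\label{shear}
Suppose that $\kappa_j\leq\sin\alpha_j$ for all $j$. The maps $(x,y)\mapsto(hx,\sigma y)$ of the half-kites form a piecewise linear homeomorphism $P_0\to P_1$. Transplant a symmetric pair by this map. On $K_j$, the Dirichlet integrals are multiplied by at most $1+\kappa_j^2$. The area and the squared $L^2$ norms are multiplied by $1+m_j$, where
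\[
\delta_j-\kappa_j^2\sin^2\alpha_j\leq m_j\leq\delta_j+\delta_j^2/4 .
\]
The contribution of a half-kite to $Q(U,v)$ changes by
\begin{gather}\label{change}
\Bigl(\frac\sigma h-1\Bigr)\int U_xv_x+\Bigl(\frac h\sigma-1\Bigr)\int U_yv_y-(h\sigma-1)\Lambda\int Uv .
\end{gather}
\end{lemma}
\begin{proof}
The new vertex is $(h,\sigma t_j)$ with $\sigma>0$, so the maps fit together. Formula \eqref{change} is a change of variables. By symmetry, the multipliers for the quadratic quantities are averaged over the two halves. With $\kappa=\sigma-h$, so that $|\kappa|\leq\kappa_j$, these averages are
\begin{gather*}
\tfrac12\Bigl(\frac\sigma h+\frac{\sigma'}{h'}\Bigr)=1+\frac{\kappa^2\sin^2\alpha_j}{hh'},\qquad
\tfrac12\Bigl(\frac h\sigma+\frac{h'}{\sigma'}\Bigr)=1+\frac{\kappa^2\cos^2\alpha_j}{\sigma\sigma'},\\
\tfrac12(h\sigma+h'\sigma')=\tfrac12(h^2+h'^2)-\kappa^2\sin^2\alpha_j .
\end{gather*}
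Finally, $\sigma\sigma'\geq1-\kappa^2\geq\cos^2\alpha_j$.
\end{proof}

Let $P$ be a convex $n$-gon, let $\bar\delta$ be a positive linear combination of the $\delta_j$, and let $c>0$. Starting from $P$, we may shrink all the numbers $h-1$ by a common factor. This gives $P_0\subset P_1\subset P$ with $\bar\delta\leq c$, where either $P_1=P$ or $\bar\delta=c$. We call this \emph{capping $\bar\delta$ at $c$}.

\subsection{Conformal coordinates on a kite}
For $0<a<1/2$ put $C_a=\Gamma(1+2a)/\Gamma(1+a)^2$ and $\ell(a)=\log C_a$. The Schwarz--Christoffel map
\[
f_a(z)=C_a\int_0^z(1-w^{1/a})^{-2a}\,dw
\]
takes the sector $|z|<1$, $|\arg z|<\pi a$ onto the kite of angle $2\pi a$. The points $e^{-\xi\pm i\pi a}$ go to the legs, at distance
\[
X_a(\xi)=C_a\int_\xi^\infty\bigl(2\cosh(y/2a)\bigr)^{-2a}dy
\]
from $0$. A beta integral gives $X_a(0)=1$.

Let $b=1/n$. To make the coordinates of adjacent kites agree on the legs, we reparametrize by $T=X_a^{-1}\circ X_b$. Put
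\[
\Delta=a-b,\qquad p=T',\qquad d(\xi)=T(\xi)-\xi,\qquad D=\ell(a)-\ell(b).
\]

\begin{lemma}\label{match}
Each of $\log p$, $d$, $D-d$ and $\xi/b-T/a$ is zero or has the sign of $\Delta$. With $u=\xi/\max(a,b)$,
\begin{gather}
|D-d|+|\log p|\leq2|\Delta|\min\{\log2,(1+u)e^{-u}\},\label{m1}\\
|\log p|\leq|\Delta|\log4-|D|.\label{m2}
\end{gather}
\end{lemma}
\begin{proof}
Regard $g_a=|X_a'|$ as a function of $x=X_a$, so that $p=g_b/g_a$. With $\varpi_a=4^a/C_a$ we have $dg_a/dx=(1-(\varpi_ag_a)^{1/a})^{1/2}$. Hence
\[
x=\int_0^{g_a(x)}\bigl(1-(\varpi_ay)^{1/a}\bigr)^{-1/2}dy,\qquad
\varpi_a=\int_0^1(1-y^{1/a})^{-1/2}dy .
\]
So $\varpi_a$ increases and $g_a(x)$ decreases with $a$, which gives the sign of $\log p$. Since $X_a\sim C_ae^{-\xi}$ at infinity, $d$ moves monotonically from $0$ to $D$.

Next, $\varpi_ag_a$ is the quantile function of the probability density on $(0,1)$ proportional to $(1-y^{1/a})^{-1/2}$. For $a'>a$ the ratio $(1-y^{1/a})/(1-y^{1/a'})$ increases with $y$. So $\varpi_ag_a$ increases with $a$, which gives \eqref{m2}. In particular $|\log p|\leq|\log(a/b)|$, and $T$ lies between $\xi$ and $a\xi/b$.

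Finally,
\[
D-d+\log p=2a\log(1+e^{-T/a})-2b\log(1+e^{-\xi/b}).
\]
Replacing $T$ by $\xi$ increases the modulus of the right side. It then becomes $2\int_b^aH(\xi/y)\,dy$, where $H(u)=\log(1+e^{-u})+u/(1+e^u)$. This function is decreasing and at most $\min\{\log2,(1+u)e^{-u}\}$.
\end{proof}

With $a=a_j$, we give the point $e_jf_a(e^{-T(\xi)+ia\vartheta})\in K_j$ the coordinates $\xi>0$, $|\vartheta|<\pi$. Write $\av F=\frac1{2\pi}\iint F\,d\vartheta\,d\xi$. Let $W(\xi,\vartheta)$ be $2\pi$-periodic in $\vartheta$ and vanish at $\xi=0$. The functions $U=e_je^{ia\vartheta}W$ agree on the legs, and
\[
\int_{K_j}|\nabla U|^2=2\pi aE_a(W),\qquad\int_{K_j}|U|^2=2\pi aM_a(W),
\]
where
\begin{gather*}
E_a(W)=\av{p^{-1}|W_\xi|^2+p\,|W-ia^{-1}W_\vartheta|^2},\qquad M_a(W)=\av{\mu_a|W|^2},\\
\mu_a=p\,C_a^2e^{-2T}|1-e^{-T/a+i\vartheta}|^{-4a}.
\end{gather*}
A function $v=V(\xi)$ is also continuous across the legs. Its Dirichlet integral on $K_j$ is $2\pi a\av{V_\xi^2/p}$.

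\section{The proof for quadrilaterals}
In this section eigenvalues, and $\Lambda$, are measured in units of $\pi^2/4$. Thus $\lambda_1^*=2$, $\lambda_2^*=5$ and $A^*=4$. By \eqref{low1} and \eqref{low2},
\[
\lambda_1(P)\geq1.9496,\qquad\lambda_2(P)\geq\Lambda:=5-\varepsilon,\qquad
\varepsilon=\min\{0.0504,\tfrac12(A(P)-4)\}.
\]
On a half-kite with angle $\alpha$ and $t=\tan\alpha$, put $X=\pi x/2$ and $Y=\pi y/(2t)$, so that $0<Y<X<\pi/2$. Let
\[
w_\gamma=\cos X\,(1-\gamma+\gamma\cos Y).
\]
Its trace on the leg does not depend on $\gamma$, so $\gamma$ may vary from kite to kite.

\subsubsection*{Step 1: The angles.}
On a half-kite, the form $Q(w_\gamma)$ with $2$ in place of $\Lambda$ equals
\[
t\Bigl[\Bigl(\frac34-\frac{\pi^2}{16}\Bigr)(1-\gamma)^2+\Bigl(\frac{\pi^2}{32}-\frac14\Bigr)\gamma^2(t^{-2}-1)\Bigr].
\]
Take $\gamma=2\sin^2\alpha$. Then $|w_\gamma|\leq\cos X$, so lowering $2$ to $1.9496$ adds at most $0.0185t$. Consequently $\sum\phi(\alpha_j)\leq0$, where
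\[
\phi(\alpha)=(c_1-0.0185)\tan\alpha-c_1\sin2\alpha-c_2\sin4\alpha,
\]
$c_1=\frac{3\pi^2}{16}-\frac74$ and $c_2=\frac58-\frac{\pi^2}{16}$. Since $c_1>8c_2>0$, the function $\phi$ is convex. Hence $\phi(\alpha)+3\phi((\pi-\alpha)/3)\leq0$ at each $\alpha_j$. This convex function is negative at $45^\circ$ and exceeds $0.005$ at $21^\circ$ and $66^\circ$. So $21^\circ<\alpha_j<66^\circ$ and $t_j<9/4$. By Lemma \ref{contain}, $P$ is a convex quadrilateral.

\subsubsection*{Step 2: Test functions.}
Now take $\gamma=\min(t,1)$. Let $\mathbf e_x,\mathbf e_y\in\mathbb C$ be the unit coordinate vectors of the half-kite, and set
\[
U=U_1\mathbf e_x+tU_2\mathbf e_y,\qquad(U_1,U_2)=2w_\gamma(\sin X,\sin Y),\qquad v=\cos X .
\]
The field $U$ is radial on the legs and on the axes, so it is continuous. The pair $(U,v)$ is symmetric. Each integrand below has $dX\,dY$ integral $(1-\gamma)^2I_0+2\gamma(1-\gamma)I_1+\gamma^2I_2$.
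\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccc|c}
&I_0&I_1&I_2&\text{weight}\\\hline
(\partial_XU_1)^2+(\partial_YU_2)^2&3\pi^2/8&128/45&\pi^2/4&t\\
(\partial_YU_1)^2&0&0&\pi^2/32-1/6&1/t\\
(\partial_XU_2)^2&\pi^2/8&32/45&\pi^2/32+1/6&t^3\\\hline
U_1^2&\pi^2/16&8/15&\pi^2/32+1/6&t\\
U_2^2&\pi^2/8-1&8/45&\pi^2/32-1/6&t^3
\end{array}
\]
Let $E(t)$ be the weighted sum of the first three rows and $M(t)$ that of the last two. Then $Q(U)=2\sum(E-\Lambda M)(t_j)$.

The integrals $G_i=-\iint\partial_XU_i\sin X$ and $H_i=\iint U_i\cos X$ are affine in $\gamma$, with
\[
(G_1,G_2,H_1,H_2)=
\begin{cases}
(\frac{10}9,\ \frac\pi2-\frac23,\ \frac49,\ \frac\pi2-\frac43),&\gamma=0,\\[2pt]
(\frac\pi4,\ \frac{3\pi}{16},\ \frac\pi8,\ \frac\pi{16}),&\gamma=1.
\end{cases}
\]
In \eqref{bessel} we have $\psi_j=\psi(t_j)$ with $\psi=G_1-\Lambda H_1+t^2(G_2-\Lambda H_2)$. Also
\[
-Q(v)=2A(P_0)\Bigl[\Lambda\Bigl(\frac{\pi^2}{16}-\frac14\Bigr)-\frac{\pi^2}{16}-\frac14\Bigr]\geq7.59 .
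\]
Therefore $|Q(U,v)|^2/(2\cdot7.59)\leq\sum\chi(t_j)$, where $\chi(t)=0.414\,\alpha\,(\psi(t)-\psi(1))^2$.

\subsubsection*{Step 3: The circumscribed quadrilateral.}
Let $B(t)=t-1-2(\alpha-\pi/4)\geq0$. Then $B'=(t^2-1)/(t^2+1)$ and $x_0:=A(P_0)-4=\sum B(t_j)$. With $q=\frac{5\pi^2}{16}-\frac73$, define $F$ and $N$ by
\[
5M-E=q(t-1)+F,\qquad M=\tfrac{\pi^2}{16}t+N .
\]

Suppose that $t=1-r\leq1$. With coefficients rounded to four places, the table gives
\begin{gather*}
F=r^2(0.6680+0.3452r-0.4493r^2+0.1871r^3),\\
N/t=-0.0950r+0.0429r^2+0.0322r^3+0.0199r^4 .
\end{gather*}
Thus $F\geq0.66r^2$. Also $N\leq0$, because $N/t$ is convex and vanishes exactly at $r=0$ and $r=1$. The values of $G_i,H_i$ give $0\leq\psi(t)-\psi(1)\leq r(0.968-r/2)$, so $\chi\leq(0.305-0.23r)r^2$. Since $r^2/2\leq B\leq r^2(\frac12+\frac r6)$, we obtain
\begin{gather}\label{q1}
F-\varepsilon N-\chi\geq0.63B\qquad(t\leq1).
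\end{gather}

Suppose that $t=1+u>1$. Then
\[
F=\Bigl(\frac{\pi^2}8-1\Bigr)u^2(3+u)-\Bigl(\frac{\pi^2}{32}-\frac16\Bigr)\frac{u^2}{1+u},\qquad
N=\Bigl(\frac{\pi^2}{32}-\frac16\Bigr)\bigl(2u+u^2(3+u)\bigr).
\]
We use $\varepsilon N\leq\varepsilon^2+0.0201u^2+0.00715u^2(3+u)$, together with $|\psi(t)-\psi(1)|\leq\frac\pi8u(2+u)$ and $\alpha\leq\frac\pi4+\frac u{2+u}$. This gives
\[
F-\varepsilon N-\chi+\varepsilon^2\geq u^2\Bigl(0.458-0.102u-0.114u^2-\frac{0.142}{1+u}\Bigr).
\]
The bracket is concave. Checking endpoints, it is at least $0.63(\frac12-\frac u8)$ on $[0,\frac12]$ and at least $0.41-0.26u$ on $[\frac12,\frac54]$. On the first interval $B\leq u^2(\frac12-\frac u8)$. Hence
\begin{gather}\label{q2}
F-\varepsilon N-\chi+\varepsilon^2\geq
\begin{cases}0.63B,&1<t\leq3/2,\\0.07,&3/2<t\leq9/4.\end{cases}
\end{gather}

At most three $t_j$ exceed $1$. Also $q-\varepsilon\pi^2/16\geq0.719$ and $\varepsilon\pi^2/4+3\varepsilon^2\leq2.62\varepsilon<0.1321$. Let $\Sigma$ be the sum of the right sides of \eqref{q1} and \eqref{q2} over the four kites. Then
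\begin{gather}\label{q3}
-\tfrac12Q(U)-\sum\chi(t_j)\geq0.719x_0+\Sigma-2.62\varepsilon .
\end{gather}
The left side is nonpositive by Lemma \ref{test}. If some $t_j>3/2$, then $x_0>0.105$ and $\Sigma\geq0.07$, which is impossible. So $\Sigma=0.63x_0$ and $x_0<0.1$.

Since $\tan32^\circ+3\tan(148^\circ/3)>4.1$, convexity gives $\alpha_j>32^\circ$. For $\tan32^\circ\leq t\leq3/2$ the formulas above yield
\begin{gather*}
E\leq3.6t,\qquad\Lambda M\geq2.87t,\qquad\chi\leq1.03B,\\
|(G_1,tG_2)|\leq1.19,\qquad|(G_1-\Lambda H_1,\,t(G_2-\Lambda H_2))|\leq1.32 .
\end{gather*}

\subsubsection*{Step 4: Moving the sides.}
Cap $\bar\delta=\sum t_j\delta_j$ at $0.1-x_0$. By \eqref{half}, $\delta_j\leq0.81\bar\delta$, and $\kappa_j\leq1.781\delta_j$. So Lemma \ref{shear} applies, with
\[
\kappa_j^2\leq2.58\,\bar\delta\delta_j,\qquad(1-0.73\bar\delta)\delta_j\leq m_j\leq1.021\delta_j .
\]
On passing to $P_1$, the quantity $-\frac12Q(U)$ increases by at least $\bar\delta(2.87-11.4\bar\delta)$, and $Q(v)$ does not increase.

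In \eqref{change} we have $v_y=0$, and we write $\sigma/h-1=(h\sigma-1)-\sigma(h-1/h)$. On the two halves of $K_j$, the numbers $h\sigma-1$ are nonnegative with sum $2m_j$. The numbers $\sigma(h-1/h)$ have sum at most $2.29\delta_j$. So $Q(U,v)$ changes by at most
\[
(2.05\cdot1.32+2.29\cdot1.19)\bar\delta\leq1.4\sqrt{2\cdot7.59}\;\bar\delta .
\]
Lemma \ref{test} on $P_1$, together with \eqref{q3} and $\sum\chi(t_j)\leq1.03x_0$, now gives
\[
1.34x_0+\bar\delta\bigl(2.87-13.4\bar\delta-2.85\sqrt{x_0}\bigr)\leq2.62\varepsilon .
\]
The bracket is at least $1.53+13.4x_0-2.85\sqrt{x_0}\geq1.37$. Since $2.62\varepsilon<0.134$, the cap is not attained, and $P_1=P$. Therefore
\[
1.34x_0+1.37\bar\delta\leq1.31(A(P)-4)\leq1.31x_0+1.34\bar\delta .
\]
Hence $x_0=\bar\delta=0$, and $P$ is a square.\qed

\section{The proof for polygons with at least twelve sides}
Now $b=1/n\leq1/12$. Write $C=C_b$, $\Lambda=\lambda_2^*$, $\Delta_j=a_j-b$ and $S=\sum\Delta_j^2$. Note that $\sum\Delta_j=0$. In this section all integrals over polygons, including $Q$, are divided by $2\pi$. Put
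\[
s=e^{-2\xi},\qquad\omega=|1-e^{-n\xi+i\vartheta}|^{-4b},\qquad
N(F)=\av{s|F|^2},\qquad N_\omega(F)=\av{s\omega|F|^2},
\]
so that $\mu_b=C^2s\omega$. Let $c_k(\beta)=\beta(\beta+1)\cdots(\beta+k-1)/k!$ be the Taylor coefficients of $(1-w)^{-\beta}$.

Let $J$ be the positive multiple of $J_1(j_1e^{-\xi})$ with $E_b(J)=1$. Standard Bessel integrals give
\[
N(J)=j_1^{-2},\qquad J_\xi(0)=\sqrt2,\qquad
\av{J_\xi^2}=1-\frac{1-J_0(j_1)^2}{j_1^2J_0(j_1)^2}<0.649 .
\]
Moreover $0\leq J\leq\sqrt2\,\xi$. Indeed, $|xJ_1'(x)|$ is largest on $[0,j_1]$ at $j_1$, since $x^2J_1'^2+(x^2-1)J_1^2$ increases and $|J_1'|\leq1/2$.

\begin{lemma}\label{regular}
We have $\lambda_1^*C^2\leq j_0^2$ and $j_1^2/(1+42b^5)\leq\Lambda C^2\leq j_1^2$. The minimum of $E_b/M_b$ is $\Lambda$. It is attained at a function $W=\sum W_m(\xi)e^{im\vartheta}$ with all $W_m\geq0$ and $E_b(W)=1$. Writing $W=cJ+\zeta$ with $E_b(J,\zeta)=0$, we have
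\[
E_b(\zeta)\leq15b^5,\qquad\av{|W_\xi|^2}\leq0.67,\qquad\av{|nW_\vartheta|^2}\leq18b^5 .
\]
\end{lemma}
\begin{proof}
The mean of $\omega$ in $\vartheta$ is $\omega_0=\sum c_k(2b)^2s^{kn}\geq1$. Testing with the eigenfunctions of the disk gives $\lambda_1^*C^2\leq j_0^2$ and $\nu:=\max N_\omega/E_b\geq j_1^{-2}$. The Fourier coefficients of $\omega$ are nonnegative. So we may replace those of a maximizer $W$ by their moduli.

We have $|\omega-1|\leq4b/(e^{n\xi}-1)$. If $F=0$ at $\xi=0$, the mean of $|F|^2$ in $\vartheta$ is at most $\xi\av{|F_\xi|^2}$. Hence
\begin{gather}\label{slice}
N_\omega(F)\leq N(F)+\tfrac23\pi^2b^3\av{|F_\xi|^2}.
\end{gather}
The same estimate holds on the whole disk, without any symmetry. So $\lambda_4^*C^2\geq(j_2^{-2}+0.004)^{-1}>j_1^2$. The eigenvalue $1/(\nu C^2)$ has the independent eigenfunctions $U$ and $\bar U$, and it lies below $\lambda_4^*$. It therefore equals $\Lambda$.

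For $k\geq2$ and $\beta\leq1/3$ we have $c_k(\beta)\leq2\beta/3$. The mean of $\omega^2$ is $\sum c_k(4b)^2s^{kn}$. So the variance of $\omega$ in $\vartheta$ is at most $8b^2s^n+\frac{64}9b^2\sum_{k\geq2}s^{kn}$. Also $\omega_0-1\leq2b^3/\xi$ and $\av{s^{kn}J^2}\leq b^3/(2k^3)$. It follows that
\[
N_\omega(J)\leq j_1^{-2}+2.18b^5,\quad N((\omega_0-1)J)\leq4b^6,\quad N((\omega-\omega_0)J)\leq4.72b^5 .
\]

The second zero of $J_1$ exceeds $7$, and $j_{11}>15$. So $N\leq E_b/49$ on the mean of $\zeta$ in $\vartheta$, and $N\leq E_b/225$ on the rest of $\zeta$. Using $N(J,\zeta)=0$ and \eqref{slice}, we get
\[
|N_\omega(J,\zeta)|^2\leq0.028b^5E_b(\zeta),\qquad N_\omega(\zeta)\leq0.0243E_b(\zeta).
\]
Note that $\nu-0.0243\geq0.0438$. Testing the equation $\nu E_b(W,\cdot)=N_\omega(W,\cdot)$ with $\zeta$ gives $0.0438^2E_b(\zeta)\leq0.028b^5c^2$. Testing with $J$ then gives $\nu\leq j_1^{-2}+2.82b^5$. The last two assertions follow from the triangle inequality and from $|mn|\leq\frac{12}{11}|1+mn|$.
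\end{proof}

In particular $\lambda_1^*/\Lambda<0.394$, and \eqref{low1} and \eqref{low2} give
\begin{gather}
\lambda_1(P)\geq\frac{j_0^2/C^2}{1+70b^5},\label{l1}\\
\lambda_2(P)\geq\frac\Lambda{1+\tau},\qquad\tau=\min\bigl\{27.5b^5,\ 0.394(A(P)/A^*-1)\bigr\}.\label{l2}
\end{gather}

The gain over the regular polygon comes from the convexity of $a\ell(a)$.

\begin{lemma}\label{convex}
For $0<a<1/2$ we have $|D|\geq0.77a|\Delta|$ and
\[
2aD\geq2b\ell'(b)\Delta+\bigl(5.25b+2.51a-2.6a^2\bigr)\Delta^2 .
\]
\end{lemma}
\begin{proof}
We have $\ell'(a)=\sum_{k\geq1}2a/((k+a)(k+2a))\geq2a\ell'(\frac12)\geq1.54a$, which gives the first claim. The convex function $(1+y)^{-2}(1+2y)^{-1}$ lies above its tangent at $1/8$, hence above $0.898-2.14y$. Taking $y=a/k$,
\[
(a\ell)''=a\sum_{k\geq1}\frac{6k^2+12ak+4a^2}{(k+a)^2(k+2a)^2}
\geq6a\sum_{k\geq1}\frac{0.898-2.14a/k}{k^2}\geq8.85a-15.6a^2 .
\]
By Taylor's formula,
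\[
2aD-2b\ell'(b)\Delta\geq\bigl[2.95(a+2b)-2.6(a^2+2ab+3b^2)\bigr]\Delta^2 .
\]
Now use $b\leq1/12$.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{key}
There is a number $L$, depending only on $n$, such that for $|\Delta|\leq b/3$,
\begin{gather}\label{key1}
a\bigl(E_a(W)-\Lambda M_a(W)\bigr)\leq L\Delta-2aD+1.32a\Delta^2 .
\end{gather}
Let $V_0$ be the multiple of $J_0(j_0e^{-\xi})$ with $\av{V_0'^2}=1$. For all $0<a<1/2$,
\begin{gather}\label{key0}
\av{V_0'^2/p}-(j_0/C)^2M_a(V_0)\leq-2D+(1.98-1.89a)\Delta^2 .
\end{gather}
\end{lemma}
\begin{proof}
Put $W^\flat=-inW_\vartheta$ and $Z=W+W^\flat$. Compose $W$ with the inverse of $\xi\mapsto\xi+\epsilon d(\xi)$. On these functions the form $E_b-\Lambda M_b$ is nonnegative, and it vanishes at $\epsilon=0$. So its derivative at $\epsilon=0$ vanishes too. We may differentiate under the integral, because $d'$ and $\min(\xi,1)\,\partial_\xi\log\mu_b$ are bounded and $|d|\leq\mathrm{const}\cdot\min(\xi,1)$. Adding the value and the derivative gives
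\[
\av{(2-p)|W_\xi|^2+p|Z|^2}=\Lambda\av{(p\mu_b+d\,\partial_\xi\mu_b)|W|^2}.
\]
Subtracting this identity, we find $E_a(W)-\Lambda M_a(W)=\mathrm I+\mathrm{II}-\mathrm{III}$, where
\begin{gather*}
\mathrm I=\av{p^{-1}(p-1)^2|W_\xi|^2},\qquad
\mathrm{II}=\av{p(|Z-\tfrac\Delta aW^\flat|^2-|Z|^2)},\\
\mathrm{III}=\Lambda\av{(\mu_a-p\mu_b-d\,\partial_\xi\mu_b)|W|^2}.
\end{gather*}

Since $|\log p|\leq|\Delta|\log4$, we have $\mathrm I\leq0.67\cdot4\sinh^2(\Delta\log2)\leq1.29\Delta^2$.

The mean of $Z\overline{W^\flat}$ in $\vartheta$ is $\sum mn(1+mn)W_m^2\geq0$. Also $\Delta(p-1)\geq0$ and $p\leq1.04$. Hence, with $L_1=-2\av{Z\overline{W^\flat}}$,
\[
a\,\mathrm{II}\leq L_1\Delta+1.04\cdot18b^5\Delta^2/a\leq L_1\Delta+0.03a\Delta^2 .
\]

For the last term, expand
\[
\mu_b=\sum_{k,l\geq0}\mu^{kl}(\xi)e^{i(k-l)\vartheta},\qquad
\mu^{kl}=C^2c_k(2b)c_l(2b)e^{-(2+(k+l)n)\xi}.
\]
Multiply $\Lambda\mu^{kl}d\xi$ by the mean of $e^{i(k-l)\vartheta}|W|^2$ in $\vartheta$. Since $W_m\geq0$ and $\Lambda M_b(W)=1$, this defines a \emph{probability measure} $\mathfrak m$ on the triples $(k,l,\xi)$. The $(k,l)$ coefficient of $\mu_a$ is $pe^\Phi\mu^{kl}$, where
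\[
\Phi=2(D-d)+\gamma_{kl}(a)+(k+l)\Bigl(\frac\xi b-\frac Ta\Bigr),\qquad
\gamma_{kl}(a)=\log\frac{c_k(2a)c_l(2a)}{c_k(2b)c_l(2b)} .
\]
Thus
\[
\mathrm{III}=\int\bigl[p(e^\Phi-1)+(2+(k+l)n)d\,\bigr]\,d\mathfrak m .
\]
By Lemma \ref{match}, both $\Phi$ and $p-1$ have the sign of $\Delta$. So $p(e^\Phi-1)\geq e^\Phi-1\geq\Phi$, and $a$ times the integrand is at least
\[
2aD+a\gamma_{kl}(a)+(k+l)nT\Delta .
\]
Here $T\Delta\geq\xi\Delta$. Also $a\gamma_{kl}(a)\geq b\gamma_{kl}'(b)\Delta$, because $a\log(2a+r)$ is convex for $r\geq0$. Therefore $a\,\mathrm{III}\geq2aD+L_2\Delta$, where
\[
L_2=\int\bigl(b\gamma_{kl}'(b)+(k+l)n\xi\bigr)\,d\mathfrak m .
\]
The integrand is nonnegative, and the inequality for any one $\Delta>0$ shows that $L_2$ is finite. This proves \eqref{key1}.

For \eqref{key0}, the mean of $\mu_a$ in $\vartheta$ is at least its $(0,0)$ term. Repeat the argument for $V_0$, which is the minimizer for the weight $C^2s$. There is no term $\mathrm{II}$, and only $k=l=0$ occurs in $\mathrm{III}$. This gives the bound $-2D+\sup(p-1)^2/p$. By \eqref{m2} and Lemma \ref{convex}, $|\log p|\leq|\Delta|(\log4-0.77a)<0.51$. Hence $(p-1)^2/p\leq1.03\log^2p\leq(1.98-1.89a)\Delta^2$.
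\end{proof}

\begin{lemma}\label{angles}
$P$ is a convex $n$-gon, and $S\leq15b^4$. Hence $|\Delta_j|\leq b/3$, $a_j\leq1/9$ and $\sum a_j|\Delta_j|\leq0.009$.
\end{lemma}
\begin{proof}
Use $V_0$ as a test function on $P_0$. Its Dirichlet integral is at most $4^b\leq1.123$. Multiply \eqref{key0} by $a_j$ and sum. By Lemma \ref{convex} and $\sum\Delta_j=0$, the result is at most $-5.25bS$. By \eqref{l1} it is at least $-70\cdot1.123\,b^5$. So $S\leq15b^4$ and $|\Delta_j|\leq b/3$. Lemma \ref{contain} shows that $P$ is a convex $n$-gon. Finally, $(\sum a_j|\Delta_j|)^2\leq\sum a_j\Delta_j^2\leq20b^5$.
\end{proof}

Let $U$ be the function on $P_0$ built from $W$, and let $v=V(\xi)=(1-s)^3$. This pair is symmetric, since the $W_m$ are real. We have $\av{V_\xi^2}=3/5$ and $N(V)=1/14$.

\begin{lemma}\label{cross}
For $a=a_j$,
\[
E_a(W)\leq1.05,\quad0.925\leq\Lambda M_a(W)\leq1.18,\quad\av{V_\xi^2/p}\leq0.624,\quad\Lambda M_a(V)\leq1.23 .
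\]
Moreover $Q(v)\leq-0.41$ and $|Q(U,v)|^2\leq0.1105\sum a_j\Delta_j^2$.
\end{lemma}
\begin{proof}
We have $|\Delta|\leq1/36$ and $p^{\pm1}\leq4^{|\Delta|}$. This bounds $\av{V_\xi^2/p}$, and gives $E_a(W)\leq4^{|\Delta|}(1+\frac12\sqrt{18b^5})^2$. By Lemma \ref{match}, the $(0,0)$ term of $\mu_a$ is at least $4^{-2|\Delta|}C^2s$, and
\begin{gather}\label{mu}
\mu_a,\ \mu_b\leq1.081\,C^2s\,(1-e^{-9\xi})^{-4/9}.
\end{gather}
Keeping only the $(0,0)$ term gives the lower bound for $M_a(W)$. It also gives
\[
-Q(v)\geq\sum a_j\bigl(1.048\cdot4^{-2|\Delta_j|}-0.6\cdot4^{|\Delta_j|}\bigr)\geq0.448-3.8\sum a_j|\Delta_j|\geq0.41 .
\]
As in \eqref{slice}, inequality \eqref{mu} yields $\Lambda M_a(F)\leq1.081j_1^2(N(F)+0.0091\av{|F_\xi|^2})$. The upper bounds for $M_a$ follow.

The number $\psi_j$ in \eqref{bessel} equals $\Psi_a[Y_a]$, where
\begin{gather*}
Y_a(\vartheta)=\int_0^\infty\bigl(p^{-1}W_\xi V_\xi-\Lambda\mu_aWV\bigr)\,d\xi,\\
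\Psi_a[Y]=\frac a{2\sin\pi a}\int_{-\pi}^\pi e^{ia\vartheta}Y\,d\vartheta=\sum_m\frac{(-1)^ma}{a+m}\,\widehat Y(m).
\end{gather*}
We take $\psi_*=\Psi_b[Y_b]$. Let $\|\cdot\|$ denote the root mean square in $\vartheta$. The integral form of $\Psi_a$ bounds $\Psi_a[Y_a-Y_b]$, and the series form bounds $(\Psi_a-\Psi_b)[Y_b]$. For any constant $y_0$ we get
\begin{gather}\label{psi}
|\psi_j-\psi_*|\leq\frac{1.021}{2\pi}\int_{-\pi}^\pi|Y_a-Y_b|\,d\vartheta+2.23\,|\Delta|\,\|Y_b-y_0\| .
\end{gather}

Put $\eta=(1+9\xi)e^{-9\xi}\leq1.541s^3$. By \eqref{m1}, $|p^{-1}-1|\leq2.04|\Delta|\eta$. Since $\av{s^6V_\xi^2}=1/220$,
\[
\av{|p^{-1}-1|\,|W_\xi V_\xi|}\leq0.174|\Delta| .
\]
Next,
\[
\log\frac{\mu_a}{\mu_b}=2(D-d)+\log p+4\sum_{k\geq1}\frac{\cos k\vartheta}k\bigl(ae^{-kT/a}-be^{-k\xi/b}\bigr).
\]
The part independent of $\vartheta$ is at most $4|\Delta|\eta$ in modulus. Each bracket in the sum has the sign of $\Delta$, and replacing $T$ by $\xi$ shows that its modulus is at most $|\Delta|\eta$. So $\|\log(\mu_a/\mu_b)\|\leq5.4|\Delta|\eta$. We also have
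\[
N\bigl(s^3(1-s^4)^{-1/2}V\bigr)\leq\tfrac12\int_0^1\bigl(s^6(1-s)^6+s^{10}(1-s)^5\bigr)ds=\tfrac5{96096}.
\]
Now use $|\mu_a-\mu_b|\leq\max(\mu_a,\mu_b)|\log(\mu_a/\mu_b)|$, inequality \eqref{mu} and $N(W)\leq j_1^{-2}$. This gives
\[
\Lambda\av{|\mu_a-\mu_b|\,|W|V}\leq j_1\cdot1.081\cdot5.4\cdot1.541\sqrt{\tfrac5{96096}}\,|\Delta|\leq0.249|\Delta| .
\]

Finally, $Y_b$ differs from a constant $y_0$ by
\[
\int_0^\infty\bigl[\zeta_\xi V_\xi-\Lambda C^2sV(\zeta+(\omega-1)W)\bigr]d\xi .
\]
Here $E_b(\zeta)\leq0.008^2$, $N(\zeta)\leq E_b(\zeta)/49$ and $|\omega-1|\leq s^6/(3(1-s))$. By Cauchy--Schwarz, $\|Y_b-y_0\|\leq0.0062+0.0045+0.0052<0.016$. So \eqref{psi} gives $|\psi_j-\psi_*|\leq0.47|\Delta_j|$. In the present normalization \eqref{bessel} reads $|Q(U,v)|^2\leq\frac12\sum a_j(\psi_j-\psi_*)^2$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $n\geq12$]
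Consider a polygon $P_0\subset P_1\subset P$ as in Section \ref{moving}, and put $\bar\kappa=\sum a_j\kappa_j$. Assume for the moment that
\begin{gather}\label{small}
\kappa_j\leq2.1b^2\ \text{ for all }j,\qquad\bar\kappa\leq0.0021 .
\end{gather}
Transplant $(U,v)$ to $P_1$ by Lemma \ref{shear}. Then $m_j\geq0$, and the three coefficients in \eqref{change} are at most $1.02\kappa_j$ in modulus. By Cauchy--Schwarz and Lemma \ref{cross}, $Q(U,v)$ changes by at most $2.06\bar\kappa$.

By \eqref{l2}, Lemma \ref{test} applies on $P_1$ to the form $\widetilde Q(f)=Q(f)+\tau\int|\nabla f|^2$. We have $\widetilde Q(v)\leq-0.4$ and
\[
|\widetilde Q(U,v)|\leq\Bigl(0.1105\sum a_j\Delta_j^2\Bigr)^{1/2}+2.06\bar\kappa+0.82\tau .
\]
When Lemmas \ref{convex} and \ref{key} are summed over the kites, the linear terms cancel. This leaves
\[
-\widetilde Q(U)\geq\sum(5.25b+1.19a_j-2.6a_j^2)\Delta_j^2+\sum a_j(0.925m_j-1.05\kappa_j^2)-1.051\tau .
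\]
Insert these bounds into Lemma \ref{test} and use $(x+y)^2\leq3x^2+\frac32y^2$. The term $3x^2$ costs at most $0.83\sum a_j\Delta_j^2$, which is absorbed because $1.19-2.6a_j>0.83$. We obtain
\begin{gather}\label{master}
5.25bS+\sum a_j(0.925m_j-1.05\kappa_j^2)-16\bar\kappa^2\leq1.08\tau<30b^5 .
\end{gather}

First take $P_1=P_0$. Then \eqref{master} gives $5.25bS=30b^5z^2$ for some $z\in[0,1)$. Hence $|\Delta_j|\leq zb/5$, and $a_j\geq rb$ with $r=1-z/5$. From $1-z^2\leq e^{-z^2}$ and $r\geq e^{-0.2232z}$ we get
\[
(1-z^2)r^{-4}\leq1.23,\qquad(1-z^2)r^{-5}\leq1.37 .
\]

Now cap $\bar\delta=\sum a_j\delta_j$ at $60b^5(1-z^2)$. By \eqref{half}, $\delta_j\leq\bar\delta/(2rb)$. Also $2\sin^2\alpha_j\geq19.2r^2b^2$. Therefore
\[
\kappa_j^2\leq0.112\,\delta_j,\qquad\bar\kappa^2\leq0.0167\,\bar\delta,\qquad0.988\,\delta_j\leq m_j\leq1.001\,\delta_j .
\]
In particular \eqref{small} holds, and \eqref{master} gives
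\[
5.25bS+\tfrac12\bar\delta\leq1.08\tau<30b^5 .
\]
If the cap were attained, the left side would equal $30b^5$. So $P_1=P$.

It remains to estimate the area. All $\alpha_j$ are at most $1.2\pi b\leq\pi/10$. On $[0,\pi/10]$ we have $\tan x\leq1.035x$ and $\tan x\sec^2x\leq1.144x$. Since $A^*\geq\pi$, Taylor's formula gives
\[
\frac{A(P_0)}{A^*}-1\leq1.144\pi^2\sum\frac{a_j+2b}3\Delta_j^2\leq12.05\,bS .
\]
Also $(A(P)-A(P_0))/A^*=\sum t_jm_j/A^*\leq1.04\bar\delta$. By the definition of $\tau$,
\[
5.25bS+\tfrac12\bar\delta\leq1.08\cdot0.394\,(12.05bS+1.04\bar\delta)\leq5.13bS+0.45\bar\delta .
\]
Hence $S=\bar\delta=0$, and $P$ is regular.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ar} R. Arbon, \emph{Global and local bounds on the fundamental ratio of triangles and quadrilaterals}, arXiv:2207.05814.
\bibitem{AMPR} R. Arbon, M. Mannan, M. Psenka and S. Ragavan, \emph{A proof of the triangular Ashbaugh--Benguria--Payne--P\'olya--Weinberger inequality}, arXiv:2009.00927.
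\bibitem{AB} M. S. Ashbaugh and R. D. Benguria, \emph{A sharp bound for the ratio of the first two eigenvalues of Dirichlet Laplacians and extensions}, Ann. of Math. 135 (1992), 601--628.
\bibitem{CGHL} Z. Cheng, C. Gui, Y. Hu and Q. Li, \emph{The P\'olya--Szeg\H{o} conjecture for convex polygons with many sides}, arXiv:2609.18500.
\bibitem{L} Y. Li, \emph{A proof of the polygonal Faber--Krahn inequality}, arXiv:2611.27968.
\bibitem{LX} S. Luo and B. Xie, \emph{The regular $N$-gon maximizes first positive Neumann eigenvalue among simple polygons with at most $N$ sides and fixed area}, arXiv:2611.26729.
\bibitem{PS} G. P\'olya and G. Szeg\H{o}, \emph{Isoperimetric Inequalities in Mathematical Physics}, Princeton University Press, 1951.
\bibitem{S} B. Siudeja, \emph{Isoperimetric inequalities for eigenvalues of triangles}, Indiana Univ. Math. J. 59 (2010); arXiv:0707.3631.
\bibitem{So} A. Yu. Solynin, \emph{Isoperimetric inequalities for polygons and dissymmetrization}, Algebra i Analiz 4 (1992).
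\bibitem{SZ} A. Yu. Solynin and V. A. Zalgaller, \emph{The inradius, the first eigenvalue, and the torsional rigidity of curvilinear polygons}, Bull. Lond. Math. Soc. 42 (2010).
\bibitem{W} H. Wang, \emph{The P\'olya--Szeg\H{o} inequalities for polygons}, arXiv:2611.22305.
\end{thebibliography}

\end{document}
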